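\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\spec}{\mathrm{Spec}\,}
\newcommand{\spectwo}{\mathrm{Spec}_2\,}
\newcommand{\dom}{\mathrm{Dom}\,}
\newcommand{\dist}{\mathrm{dist}\,}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\title[Convergence of second order spectra]{A short proof of the
convergence of second order spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Boulton states that the second order spectra of a
self-adjoint operator approximate each isolated eigenvalue of finite
multiplicity, under a mild condition on the trial spaces. We give a
short proof which does not estimate the inverse of any matrix. When
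its linear term is switched off, the underlying quadratic eigenvalue
problem becomes a Rayleigh-Ritz problem, and two applications of the
Cauchy-Schwarz inequality show that no root crosses a small circle
while the term is switched back on. The same argument gives the
multiplicity, a linear rate of convergence, and a necessary and
sufficient condition for approximation.
\end{abstract}

\maketitle

\section{Introduction}

Consider the problem of computing an isolated eigenvalue $\lambda$, of
finite multiplicity $m$, of a self-adjoint operator $M$ in an infinite
dimensional complex Hilbert space $\CH$. Fix non-zero finite
dimensional subspaces $\CL_n\subset\dom M^2$ whose orthogonal
projections $P_n$ converge strongly to the identity. The eigenvalues
of $P_nM|\CL_n$ are an unreliable guide to $\lambda$. They may miss it
when $M$ is unbounded, and in a gap of the essential spectrum they may
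accumulate at points outside $\spec M$.

An alternative is the second order spectrum of Davies \cite{da},
\[
  \spectwo(M|\CL_n):=\{z\in\C:\det[P_n(M-z)^2|\CL_n]=0\}.
\]
Shargorodsky \cite{sh1}, and Levitin and Shargorodsky \cite{lesh},
showed that it does not pollute: each of its points $z$ satisfies
$\dist(\Re z,\spec M)\leq|\Im z|$. The complementary question is
whether $\lambda$ belongs to the limiting set
\[
  \Lambda:=\{z\in\C:\ z_n\to z \text{ for some }
  z_n\in\spectwo(M|\CL_n)\}.
\]
Boulton \cite[theorem 1]{bo1} answered it under the condition
\begin{equation}\tag{H}
  P_nMP_n\psi\to\lambda\psi\quad\text{and}\quad
  P_nM^2P_n\psi\to\lambda^2\psi\quad\text{whenever } M\psi=\lambda\psi,
\end{equation}
where convergence is in norm. Our purpose is to give a simpler proof
of his result.

\begin{theorem}\label{t1}
Let $\lambda$ be an isolated eigenvalue of $M$ of finite multiplicity.
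Then \textup{(H)} implies $\lambda\in\Lambda$.
\end{theorem}

The earlier proofs known to us all rest on a bound for the inverse of
$P_n(M-z)^2|\CL_n$, uniform in $n$, on a contour around $\lambda$. In
\cite{bo1} it is obtained by removing $\lambda$ from the spectrum with
a finite rank perturbation, bounding the numerical ranges of the
perturbed truncations, proving that their inverses converge on the
eigenspace, and undoing the perturbation. A minimum principle for the
least singular value then produces a root. This scheme is refined in
\cite{bo2,bs1}. Boulton and Strauss \cite{bs2} combine such a bound
with a deformation of the trial space, and so determine the
multiplicity. Strauss \cite{st} combines it with a linearisation on
$\CH\oplus\CH$, and obtains the optimal rate of convergence.

We keep $M$ and $\CL_n$ fixed, and instead multiply the term of
$(M-z)^2$ which is linear in $z-\lambda$ by a parameter $t\in[0,1]$.
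At $t=0$ the roots are given by the Ritz values of $(M-\lambda)^2$, so
some of them are plainly close to $\lambda$. It remains to see that no
root crosses a small circle as $t$ grows, and for this only the
homogeneous equation has to be examined. No auxiliary operator, bound
on an inverse or linearisation is needed. The tools are the spectral
theorem, the Cauchy-Schwarz inequality and the argument principle.

The closest earlier work is \cite{bs2}. Besides using a homotopy, it
treats the special case where the trial space contains the eigenspace
by testing the equation against its own solution and against the
eigenvectors. Lemma~\ref{t2} below is a quantitative form of that
step, and its first identity is known for $t=1$. Counting eigenvalues
along a homotopy is classical, see for instance \cite{biho}. What we
add is the choice of deformation, and the observation that these two
tests suffice for the whole theorem.

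Section~2 introduces the deformation and section~3 proves
theorem~\ref{t1}. Section~4, which is not needed for that proof,
replaces (H) by a necessary and sufficient condition.

\section{Second order spectrum and Ritz values}

Put $T:=M-\lambda$, and let $\CL\subset\dom M$ be a non-zero finite
dimensional subspace with orthogonal projection $P$. For $t\in[0,1]$
and $w\in\C$, define the operator $Q_t(w)$ on $\CL$ by
\begin{equation}\label{e1}
  \langle Q_t(w)v,u\rangle=\langle Tv,Tu\rangle
  -2tw\langle v,Tu\rangle+w^2\langle v,u\rangle,\qquad u,v\in\CL.
\end{equation}
If $\CL\subset\dom M^2$, then $Q_1(w)=P(M-\lambda-w)^2|\CL$, so that
\[
  \spectwo(M|\CL)=\{\lambda+w:\det Q_1(w)=0\}.
\]
For other $\CL$ this is the usual definition, cf.\ \cite{lesh}. We
count these points with their multiplicities as roots.

At the other end, $Q_0(w)=B+w^2$, where
$\langle Bv,u\rangle=\langle Tv,Tu\rangle$. The operator $B$ is
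non-negative. Write its eigenvalues as $s_j^2$, with
$0\leq s_1\leq s_2\leq\ldots$. Then the roots of $\det Q_0$ are
$\pm is_j$, and
\begin{equation}\label{e2}
  s_1=\min_{0\neq u\in\CL}\frac{\|Tu\|}{\|u\|}.
\end{equation}

\begin{lemma}\label{t2}
If $Q_t(w)v=0$ and $\|v\|=1$, then
\[
  \|Tv\|=|w|\qquad\text{and}\qquad
  |w|\,|\langle v,u\rangle|\leq3\|Tu\|\quad\text{for all }u\in\CL.
\]
\end{lemma}
\begin{proof}
Taking $u=v$ in \eqref{e1} gives $w^2-2aw+b^2=0$, where
$a=t\langle v,Tv\rangle$ is real and $b=\|Tv\|\geq|a|$. Hence
$w=a\pm i\sqrt{b^2-a^2}$, so $|w|=b$. For arbitrary $u$, \eqref{e1}
now gives
\[
  |w|^2|\langle v,u\rangle|\leq\|Tv\|\,\|Tu\|+2|w|\,\|Tu\|
  =3|w|\,\|Tu\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{t3}
Let $r>0$, and suppose that $Q_t(w)$ is invertible whenever $|w|=r$
and $t\in[0,1]$. Then the number of points of $\spectwo(M|\CL)$ in
$\{|z-\lambda|<r\}$ is twice the number of $j$ with $s_j<r$.
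\end{lemma}
\begin{proof}
The number of roots of $p_t:=\det Q_t$ in $\{|w|<r\}$ is
$\frac1{2\pi i}\oint_{|w|=r}p_t'/p_t\,\mathrm{d}w$. This integer
depends continuously on $t$, so it is the same at $t=1$ as at $t=0$.
\end{proof}

\section{Proof of theorem 1}

Let $E$ be the orthogonal projection onto the eigenspace
$\CE:=\ker T$, and let $d:=\dist(\lambda,\spec M\setminus\{\lambda\})>0$.
By the spectral theorem,
\begin{equation}\label{e3}
  d\,\|v-Ev\|\leq\|Tv\|,\qquad v\in\dom M.
\end{equation}
We apply section~2 with $\CL=\CL_n$. For $\psi\in\CE$, condition (H)
and $P_n\psi\to\psi$ give
\[
  \|TP_n\psi\|^2=\langle P_nM^2P_n\psi-2\lambda P_nMP_n\psi
  +\lambda^2P_n\psi,\psi\rangle\to0.
\]
Hence $s_1\to0$ by \eqref{e2}, and $\varepsilon_n:=\|TP_nE\|\to0$
because $\dim\CE<\infty$.

Fix $0<r<d$, and suppose that $Q_t(w)v=0$ with $\|v\|=1$, $|w|=r$ and
$t\in[0,1]$. The first part of lemma~\ref{t2} and \eqref{e3} give
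$\|v-Ev\|\leq r/d$. The second part, with $u=P_nEv$ and so
$\langle v,u\rangle=\|Ev\|^2$, gives $r\|Ev\|^2\leq3\varepsilon_n$.
Therefore
\[
  1=\|Ev\|^2+\|v-Ev\|^2\leq\frac{3\varepsilon_n}{r}+\frac{r^2}{d^2},
\]
which is false for large $n$. Thus, for all large $n$, lemma~\ref{t3}
applies and $s_1<r$, so $\spectwo(M|\CL_n)$ meets
$\{|z-\lambda|<r\}$. As $r$ can be arbitrarily small,
$\dist(\lambda,\spectwo(M|\CL_n))\to0$. That is,
$\lambda\in\Lambda$. \qed

\section{The condition (H)}

We keep the notation above, and begin by noting that, for any $\CL$,
\begin{equation}\label{e4}
  \text{at most $m$ of the $s_j$ are smaller than $d$.}
\end{equation}
Otherwise $\|Tu\|<d\|u\|$ for all non-zero $u$ in some subspace of
dimension $m+1$. One such $u$ has $Eu=0$, contrary to \eqref{e3}.

Under (H), for large $n$ we have $\|P_n\psi\|\geq\|\psi\|/2$ for all
$\psi\in\CE$. Then $\|Tu\|\leq2\varepsilon_n\|u\|$ on the
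$m$-dimensional space $P_n\CE$, and $s_m\leq2\varepsilon_n$ by the
min-max principle. So the proof in section~3 also shows that, for fixed
$0<r<d$ and large $n$, the disc $\{|z-\lambda|<r\}$ contains exactly
$2m$ points of $\spectwo(M|\CL_n)$. This is the multiplicity found in
\cite{bs2}.

If we ask only for one point, then (H) can be weakened. To see this we
repeat the argument with a spectral projection of $B$ in place of $E$.

\begin{proposition}\label{t4}
Let $r>0$, and suppose that no $s_j$ lies in $(r/5,2r)$. Then the
number of points of $\spectwo(M|\CL)$ in $\{|z-\lambda|<r\}$ is twice
the number of $j$ with $s_j\leq r/5$.
\end{proposition}
\begin{proof}
Let $\Pi$ be the spectral projection of $B$ for the eigenvalues
$s_j^2$ with $s_j\leq r/5$. Suppose that $Q_t(w)v=0$ with $\|v\|=1$
and $|w|=r$. Lemma~\ref{t2}, with $u=\Pi v$, gives
\[
  4r^2\|v-\Pi v\|^2\leq\langle Bv,v\rangle=r^2,\qquad
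  r\|\Pi v\|^2\leq3\|T\Pi v\|\leq3r/5.
\]
Then $1=\|v\|^2\leq1/4+3/5$, a contradiction. Hence lemma~\ref{t3}
applies.
\end{proof}

The number $s_1$ is the value at $\lambda$ of the approximate spectral
distance used by Davies \cite{da} and by Davies and Plum \cite{dapl}.
It turns out to govern convergence completely.

\begin{theorem}\label{t5}
Let $\lambda$ be an isolated eigenvalue of $M$ of multiplicity
$m<\infty$, and let $\CL\subset\dom M$ be non-zero and finite
dimensional. Then
\[
  s_1\leq\dist(\lambda,\spectwo(M|\CL)),
\]
and if $10^ms_1\leq d$, then
\[
  \dist(\lambda,\spectwo(M|\CL))\leq5\cdot10^{m-1}s_1.
\]
Consequently, for any sequence of such subspaces $\CL_n$, we have
$\lambda\in\Lambda$ if and only if there are unit vectors
$u_n\in\CL_n$ with $(M-\lambda)u_n\to0$.
\end{theorem}
\begin{proof}
The lower bound follows from \eqref{e2} and lemma~\ref{t2} with $t=1$.
If $s_1=0$, then $Q_1(0)=B$ is singular and the distance is zero.
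Suppose that $0<10^ms_1\leq d$. The $m$ intervals
$(10^{k-1}s_1,10^ks_1)$, $k=1,\ldots,m$, are disjoint and lie in
$(s_1,d)$. By \eqref{e4} they contain at most $m-1$ of the $s_j$
altogether, so one of them contains none. Proposition~\ref{t4}, with
$r=5\cdot10^{k-1}s_1$ for that $k$, gives the upper bound. The last
assertion follows from the two bounds and \eqref{e2}.
\end{proof}

In particular, it is enough to approximate a single unit eigenvector
$\psi$ in the graph norm. If some $u\in\CL$ satisfies
$\|u-\psi\|+\|T(u-\psi)\|\leq\delta<1$, then
$s_1\leq\delta/(1-\delta)$, and so the error is $O(\delta)$ as
$\delta\to0$. This is the order obtained in \cite{st} in terms of the
approximation of the whole eigenspace. No such statement holds at a
general point of the spectrum, since Shargorodsky \cite{sh2} has shown
that second order spectra can miss part of the essential spectrum of a
bounded operator.

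\end{document}
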